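\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title[Dimensions of non-orientable mapping class groups]{A short computation of the dimensions of mapping class groups of non-orientable surfaces}
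\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, 20J05, 57K20}
\keywords{Mapping class group, non-orientable surface, classifying space for proper actions, Bredon cohomology, Teichm\"uller space}

\begin{abstract}
Let $\calN_g$ denote the mapping class group of the closed non-orientable surface of genus $g$. Hidber, S\'anchez Salda\~na and Trujillo-Negrete showed that its virtual cohomological, proper cohomological and proper geometric dimensions agree for $g\neq 4,5$. We give a short proof, which treats all $g\geq 5$ at once and so covers genus $5$ as well. It combines a recursive bound for the proper cohomological dimension with two consequences of the Riemann--Hurwitz formula. No enumeration of quotient orbifolds or of finite group actions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a virtually torsion-free group. A \emph{model for $\underline{E}G$} is a $G$-CW-complex $X$ with finite stabilizers such that $X^F$ is contractible for every finite $F\leq G$. The least dimension of such a model is the \emph{proper geometric dimension} $\gdfin(G)$. The \emph{proper cohomological dimension} $\cdfin(G)$ is the supremum of the degrees $j$ in which the Bredon cohomology $H^j_G(X;M)$ is non-zero for some coefficient system $M$, that is, for some contravariant functor from the orbits $G/F$, with $F$ finite, to abelian groups. The \emph{virtual cohomological dimension} $\vcd(G)$ is the cohomological dimension of any torsion-free subgroup of finite index. These numbers satisfy
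\begin{equation}\label{eq:dimensions}
\vcd(G)\leq\cdfin(G)\leq\gdfin(G)\leq\max\{3,\cdfin(G)\},
\end{equation}
see \cite{LM00,BLN01}. The first inequality can be strict \cite{LN03}. It is an equality for mapping class groups of closed orientable surfaces \cite{AMP14} and for lattices in classical simple Lie groups \cite{ADMS17}.

Write $N_g$ for the closed connected non-orientable surface of genus $g$, and $\calN_g$ for the group of isotopy classes of its homeomorphisms. We prove the following.

\begin{theorem}\label{thm:main}
For every $g\geq1$ with $g\neq4$,
\[
\vcd(\calN_g)=\cdfin(\calN_g)=\gdfin(\calN_g).
\]
The common value is $0$ for $g=1,2$, and $2g-5$ otherwise.
\end{theorem}

For $g\neq 4,5$ this is the main theorem of Hidber, S\'anchez Salda\~na and Trujillo-Negrete \cite[Theorem~1.1]{HST}. In genus $4$ and $5$ they obtain the upper bound $\cdfin(\calN_g)\leq 6$. Our argument also lowers the bound in genus $4$.

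\begin{theorem}\label{thm:four}
We have $3=\vcd(\calN_4)\leq\cdfin(\calN_4)=\gdfin(\calN_4)\leq5$.
\end{theorem}

The proof in \cite{HST} rests on a criterion of Aramayona and Mart\'inez-P\'erez \cite[Theorem~3.3]{AMP14}. One has to check that $\vcd(WF)+\lambda(F)\leq\vcd(\calN_g)$ for every finite subgroup $F$, where $WF$ is the Weyl group and $\lambda(F)$ is the length of a longest chain of subgroups of $F$. This calls for the computation of $\vcd(WF)$ for all types of quotient orbifold, a long division into cases to control $\lambda(F)$, and Conder's tables of group actions when $g=6$. The recent work \cite{CJLS26} on punctured surfaces uses the same criterion and builds on \cite{HST}.

The large subgroups cause most of this work, but their fixed sets in Teichm\"uller space have small dimension, and our proof takes advantage of that. We attach to each finite subgroup $F$ a number $d(F)$, such that the largest of these numbers bounds $\cdfin(\calN_g)$. The number $d(F)$ is at most the dimension of the fixed set of $F$. It also satisfies a recursive bound in terms of the normalizer $NF$ and the finite subgroups above $F$. Two estimates then suffice:
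\begin{itemize}
\item if $|F|\geq8$, the fixed set of $F$ has dimension at most $g/2$;
\item if $F\neq1$, then $\vcd(NF)\leq g-2$.
\end{itemize}
Three steps of the recursion lead from order $8$ down to the trivial group. Neither lengths of subgroups nor a Hurwitz bound on their orders appear.

The tools have clear precedents. Describing $\cdfin$ by chain complexes over Weyl groups goes back to Connolly and Ko\'zniewski \cite{CK86} and Mart\'inez-P\'erez \cite{MP13}. The pairs of fixed sets that we use occur in a formula of Degrijse and Mart\'inez-P\'erez \cite[Theorem~1.1]{DMP16}. Our recursion, run to the end, gives back the criterion of \cite{AMP14}. Dimensions of fixed sets are used to bound $\cdfin$ of lattices in \cite{ADMS17}, and both \cite{AMP14} and \cite{HST} compare $\vcd(WF)$ with an orbifold Euler characteristic. The simplification comes from stopping the recursion at order $8$ by means of the dimension bound.

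Section~\ref{sec:prelim} states the classical theorems on surfaces that we use. Section~\ref{sec:criterion} proves the bounds on $d(F)$, and Section~\ref{sec:estimates} proves the two estimates. The theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:questions} discusses what remains open. No result of \cite{HST} or \cite{AMP14} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

For a finite subgroup $F$ of a group $G$, we write $NF$ for its normalizer and $WF=NF/F$ for its Weyl group. Throughout this section $g\geq3$.

\subsection{Quotient orbifolds and the Riemann--Hurwitz formula}

By the Nielsen realization theorem, every finite subgroup $F\leq\calN_g$ lifts isomorphically to a group of isometries of some hyperbolic metric on $N_g$; see \cite{Ke83}, and \cite{CX24} for the non-orientable case. Fix such a lift. Let $O_F=N_g/F$ be the quotient orbifold and $S_F$ its underlying compact surface, whose boundary is formed by the mirrors. Suppose that $O_F$ has $e_F$ elliptic points, of orders $q_i\geq2$, and $c_F$ corner points, of orders $p_j\geq2$. The Riemann--Hurwitz formula gives
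\begin{equation}\label{eq:RH}
\begin{split}
\frac{g-2}{|F|}&=-\chi(S_F)+\sum_i\Big(1-\frac1{q_i}\Big)+\frac12\sum_j\Big(1-\frac1{p_j}\Big)\\
&\geq-\chi(S_F)+\frac{e_F}{2}+\frac{c_F}{4}.
\end{split}
\end{equation}
Note that \emph{$S_F$ is not a sphere}. If it were, there would be no mirrors, and the complement of a finite subset of $N_g$ would cover an orientable surface.

\subsection{Teichm\"uller space}

The group $\calN_g$ acts smoothly and properly discontinuously on the Teichm\"uller space $\calT$ of marked hyperbolic structures on $N_g$. The next statement combines \cite{MS75} and \cite[Corollary~13.3.7]{Th}.

\begin{theorem}\label{thm:teich}
For every finite $F\leq\calN_g$, the fixed set $\calT^F$ is homeomorphic to the Teichm\"uller space of $O_F$, which is homeomorphic to a Euclidean space of dimension $-3\chi(S_F)+2e_F+c_F$.
\end{theorem}

With an equivariant triangulation \cite{Il00}, $\calT$ is therefore a finite-dimensional model for $\underline{E}\calN_g$.

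\subsection{Normalizers of finite subgroups}

A homeomorphism of $N_g$ is called \emph{fibre-preserving} if it maps $F$-orbits to $F$-orbits. We need Zieschang's form of the Birman--Hilden theorem \cite[Corollaries~8.6 and~8.7, and the end of p.~20]{Zi73}.

\begin{theorem}\label{thm:BH}
Every element of $NF$ has a fibre-preserving representative. Two isotopic fibre-preserving homeomorphisms are isotopic through fibre-preserving homeomorphisms.
\end{theorem}

\subsection{Virtual cohomological dimension}

Let $\Sigma$ be a closed connected surface, orientable or not, with $m\geq0$ marked points. Let $\Mod(\Sigma,m)$ be the group of isotopy classes of all homeomorphisms preserving the marked set. The computations of Harer \cite[Theorem~4.1]{Ha86} and Ivanov \cite[Theorem~6.9]{Iv87} can be stated together as follows.

\begin{theorem}\label{thm:vcd}
If $\chi(\Sigma)<m$, then $\Mod(\Sigma,m)$ is virtually torsion-free and
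\[
\vcd(\Mod(\Sigma,m))=
\begin{cases}
m-2\chi(\Sigma)+1&\text{if $\Sigma$ is a sphere},\\
m-2\chi(\Sigma)&\text{if $\Sigma$ is not a sphere and $m\geq1$},\\
-2\chi(\Sigma)-1&\text{if $m=0$}.
\end{cases}
\]
In particular, $\vcd(\calN_g)=2g-5$.
\end{theorem}

\section{A recursive bound for the proper cohomological dimension}\label{sec:criterion}

Let $H$ be a group and $C$ a bounded chain complex of free $\Z H$-modules. Put $H^j_H(C;M)=H^j(\Hom_H(C,M))$ and
\[
\pd_H C=\sup\{j : H^j_H(C;M)\neq0\text{ for some $\Z H$-module }M\}.
\]
The supremum or maximum of an empty set is $-\infty$. The following lemma is proved by the standard argument for cohomological dimension, compare \cite[VIII.2.4]{Br82}.

\begin{lemma}\label{lem:restriction}
If $K\leq H$, then $\pd_KC\leq\pd_HC$. Equality holds if $K$ has finite index.
\end{lemma}

\begin{proof}
The inequality follows from $H^*_K(C;M)\cong H^*_H(C;\Coind_K^HM)$. Suppose that the index is finite and that $H^n_H(C;M)\neq0$, where $n=\pd_HC$. The module $\Coind_K^HM\cong\Ind_K^HM$ surjects onto $M$, and $H^n_H(C;-)$ is right exact because $H^{n+1}_H(C;-)=0$. Hence $H^n_K(C;M)\neq0$.
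\end{proof}

Now let $G$ be virtually torsion-free and let $X$ be a finite-dimensional model for $\underline{E}G$. Below, $F$ and $L$ denote finite subgroups of $G$, and $L>F$ means strict containment. Set
\[
X^{>F}=\bigcup_{L>F}X^L,\qquad C(F)=C_*(X^F,X^{>F}),\qquad d(F)=\pd_{WF}C(F).
\]
The cellular chain complex $C(F)$ has as a basis the cells whose stabilizer is exactly $F$. The group $WF$ permutes these cells freely, so $d(F)$ is defined.

\begin{proposition}\label{prop:criterion}
The numbers $d(F)$ have the following properties.
\begin{enumerate}
\item $\cdfin(G)\leq\max_F d(F)$.
\item $d(F)\leq\dim X^F$.
\item $d(F)\leq\max\big\{\vcd(NF),\ 1+\max_{L>F}d(L)\big\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_i$ be the subcomplex of points whose stabilizer has order at least $i$. The orders of finite subgroups of $G$ are bounded by the index of a torsion-free subgroup, so the filtration $X=X_1\supseteq X_2\supseteq\cdots$ reaches the empty set.

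(1) A face of a cell with stabilizer $F$ either has stabilizer $F$ or lies in $X_{|F|+1}$. Hence the Bredon cochain complex of $(X_i,X_{i+1})$ with coefficients in $M$ is
\[
\prod_F\Hom_{WF}\big(C(F),M(G/F)\big),
\]
with one factor for each conjugacy class of subgroups of order $i$. Its cohomology vanishes in degrees above $\max_Fd(F)$. By the long exact sequences of the filtration, so does $H^*_G(X;M)$.

(2) The complex $C(F)$ is zero in degrees above $\dim X^F$.

(3) Choose a torsion-free subgroup $\Gamma\leq NF$ of finite index. It acts freely on $X$ and embeds in $WF$ with finite index, so $d(F)=\pd_\Gamma C(F)$ by Lemma~\ref{lem:restriction}. Since $X^F$ is contractible, $\pd_\Gamma C_*(X^F)=\cd(\Gamma)=\vcd(NF)$. The long exact sequence of the pair $(X^F,X^{>F})$ now gives
\[
d(F)\leq\max\big\{\vcd(NF),\ 1+\pd_\Gamma C_*(X^{>F})\big\}.
\]
Filter $X^{>F}$ by the $\Gamma$-subcomplexes $Y_i=X^{>F}\cap X_i$. Then $C_*(Y_i,Y_{i+1})$ is the direct sum of the complexes $C(L)$ with $L>F$ and $|L|=i$, and $\Gamma$ permutes the summands by conjugating $L$. For every $\Z\Gamma$-module $M$ we thus have
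\[
\Hom_\Gamma\big(C_*(Y_i,Y_{i+1}),M\big)\cong\prod_L\Hom_{\Gamma\cap NL}\big(C(L),M\big),
\]
with one factor for each $\Gamma$-conjugacy class of such $L$. The torsion-free group $\Gamma\cap NL$ embeds in $WL$, so $\pd_{\Gamma\cap NL}C(L)\leq d(L)$ by Lemma~\ref{lem:restriction}. The long exact sequences of the filtration give $\pd_\Gamma C_*(X^{>F})\leq\max_{L>F}d(L)$, as required.
\end{proof}

\section{Two estimates for finite subgroups of $\calN_g$}\label{sec:estimates}

In this section $g\geq3$ and $F$ is a finite subgroup of $\calN_g$.

\begin{lemma}\label{lem:dimension}
If $|F|\geq8$, then $\dim\calT^F\leq g/2$.
\end{lemma}

\begin{proof}
As $S_F$ is not a sphere, $\chi(S_F)\leq1$. By Theorem~\ref{thm:teich} and \eqref{eq:RH},
\[
\dim\calT^F=4\Big(-\chi(S_F)+\frac{e_F}2+\frac{c_F}4\Big)+\chi(S_F)\leq\frac{4(g-2)}{|F|}+1\leq\frac g2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:normalizer}
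If $F\neq1$, then $\vcd(NF)\leq g-2$.
\end{lemma}

\begin{proof}
The centralizer of $F$ has finite index in $NF$ and normalizes every subgroup of $F$. We may therefore assume that $F$ has prime order. Then $O_F$ has no corner points. Let $b$ be the number of boundary circles of $S_F$, and collapse each of them to a point. We obtain a closed surface $\Sigma$ with $\chi(\Sigma)=\chi(S_F)+b$. Mark the $b$ new points and the elliptic points, $m=b+e_F$ points in all. The equality in \eqref{eq:RH} shows that $m-\chi(\Sigma)=e_F-\chi(S_F)>0$.

By Theorem~\ref{thm:BH}, passing to the quotient defines a homomorphism
\[
NF\longrightarrow\Mod(\Sigma,m).
\]
Let $f$ be a fibre-preserving homeomorphism whose class lies in the kernel. Boundary circles that are free to move behave as punctures for mapping classes. So the map induced by $f$ on $S_F$ is isotopic to the identity, by an isotopy that fixes the elliptic points and may move points along the boundary. This isotopy lifts over the regular part of $O_F$. The lift extends to $N_g$, because each singular point has a single preimage, and it deforms $f$ to an element of $F$. The kernel is thus finite, and $\vcd(NF)\leq\vcd(\Mod(\Sigma,m))$.

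If $\Sigma$ is a sphere then $b\geq1$, because $S_F$ is not a sphere. Hence Theorem~\ref{thm:vcd} bounds $\vcd(\Mod(\Sigma,m))$ by $m-2\chi(\Sigma)+b$ in every case. By \eqref{eq:RH},
\[
\vcd(NF)\leq m-2\chi(\Sigma)+b=e_F-2\chi(S_F)\leq\frac{2(g-2)}{|F|}\leq g-2.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\calN_1$ and $\calN_2$ are finite \cite{Li63}, so their three dimensions are $0$. The group $\calN_3\cong\mathrm{GL}_2(\Z)$ \cite{BC72} is infinite and acts on a tree with finite stabilizers, so its three dimensions are $1$.

Let $g\geq5$, and apply Proposition~\ref{prop:criterion} to $G=\calN_g$ and $X=\calT$. Since $\lfloor g/2\rfloor\leq g-3$, part (2) and Lemma~\ref{lem:dimension} give
\[
d(F)\leq g-3\qquad\text{if }|F|\geq8.
\]
If $L>F$, then $|L|\geq2|F|$. We can therefore apply part (3) three times, using Lemma~\ref{lem:normalizer} for the first two steps and $\vcd(\calN_g)=2g-5$ for the last:
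\begin{align*}
d(F)&\leq\max\{g-2,\ 1+(g-3)\}=g-2&&\text{if }|F|\geq4,\\
d(F)&\leq\max\{g-2,\ 1+(g-2)\}=g-1&&\text{if }|F|\geq2,\\
d(F)&\leq\max\{2g-5,\ 1+(g-1)\}=2g-5&&\text{if }F=1.
\end{align*}
By part (1), $\cdfin(\calN_g)\leq2g-5=\vcd(\calN_g)$. As $2g-5\geq3$, the theorem follows from \eqref{eq:dimensions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $g=4$, Lemma~\ref{lem:dimension} gives $d(F)\leq2$ if $|F|\geq8$. The same three steps give $d(F)\leq3$ if $|F|\geq4$, then $d(F)\leq4$ if $|F|\geq2$, and finally $d(1)\leq5$. Hence $\cdfin(\calN_4)\leq5$. The other assertions follow from $\vcd(\calN_4)=3$ and \eqref{eq:dimensions}.
\end{proof}

\section{Questions and final remarks}\label{sec:questions}

\begin{remark}
The model of dimension $2g-5$ comes from the last inequality in \eqref{eq:dimensions}. As in \cite{HST}, the argument does not exhibit it as a deformation retract of $\calT$.
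\end{remark}

One case of the question about genus $4$ and $5$ raised in \cite[Section~7]{HST} is left undecided by Theorem~\ref{thm:main}.

\begin{question}
Is $\gdfin(\calN_4)$ equal to $3$?
\end{question}

\end{document}
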